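\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\half{\tfrac12}
\def\eps{\varepsilon}
\def\Re{\operatorname{Re}}

\title{Singular walks in the quarter plane and the differential transcendence of their counting series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Q(x,y,t)$ be the generating function of a singular (genus-zero) model of quadrant walks with small steps. For the five unweighted models and $t\in(0,\frac12]$, Bostan, Di Vizio and Raschel proved that it is differentially transcendental in $x$ and in $y$. They left open the nature of the counting series $Q(1,1,t)$. We first extend their theorem to all complex weights and all complex $t$ at which $Q$ is defined, with a complete list of exceptions. We then prove that $Q(1,1,t)$ is differentially transcendental for every singular model with positive weights. More generally, for all complex weights we find every point $(x,y)$ at which $Q$ is differentially algebraic in $t$. Besides the origin there are at most three, and at these points $Q$ is expressed through the Weierstrass function.
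\end{abstract}

\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}

A singular walk starts at $(0,0)$, remains in $\N^2$, and takes its steps among \textsf{NW}, \textsf{SE}, \textsf{E}, \textsf{N}, \textsf{NE}. We give these steps the respective weights $1,1,a,b,c$, where
\[
(a,b,c)\in\C^3\setminus\{(0,0,0)\}
\]
throughout the paper. Other non-zero weights on \textsf{NW} and \textsf{SE} reduce to this case by rescaling $x$ and $t$, with positive factors if the weights are positive. The weight of a walk is the product of the weights of its steps. If $q_{i,j,n}$ is the total weight of the walks of length $n$ ending at $(i,j)$, we set
\[
Q(x,y,t)=\sum_{i,j,n\geq0}q_{i,j,n}x^iy^jt^n\in\C[x,y][[t]].
\]
Table~\ref{tab:models} lists the unweighted models. For them, $Q(1,1,t)$ counts the walks by length.

\begin{table}[ht]\centering
\begin{tabular}{c|ccccc}
model&$\mathcal A$&$\mathcal B$&$\mathcal C$&$\mathcal D$&$\mathcal E$\\\hline
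$(a,b,c)$&$(0,0,1)$&$(1,1,0)$&$(1,1,1)$&$(0,1,0)$&$(0,1,1)$
\end{tabular}
\caption{The five unweighted singular models.}\label{tab:models}
\end{table}

For non-negative parameters our main result reads as follows.

\begin{theorem}[See Theorems~\ref{thm:t} and~\ref{thm:xy}]\label{thm:main}
Let $a,b,c\geq0$.
\begin{enumerate}
\item[(a)] For all $x,y\geq0$, not both zero, the series $Q(x,y,t)$ is differentially transcendental over $\C(t)$. In particular, so is $Q(1,1,t)$.
\item[(b)] For every $t\in(0,\frac12]$, the series $Q(x,0,t)$, $Q(0,y,t)$ and $Q(x,y,t)$ are differentially transcendental in each of their spatial variables. They are strongly so if and only if $t=\frac12$.
\end{enumerate}
\end{theorem}

Here a series is \emph{differentially algebraic} over a differential field if it and its derivatives are algebraically dependent over that field, and \emph{differentially transcendental} otherwise. The default field is that of rational functions. The word \emph{strongly} means that we use instead the field of meromorphic germs at the origin, written $\C(\{x\})$ in one variable. We differentiate with respect to one variable at a time.

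\paragraph*{State of the art.}
The singular models form one of the classes in the classification of Bousquet-M\'elou and Mishna~\cite{BM}. Using the iterated kernel method, Mishna and Rechnitzer~\cite{MR} showed that $Q(1,1,t)$ is not D-finite for $\mathcal A$ and $\mathcal D$, and Melczer and Mishna~\cite{MM} did so for all five models. These proofs exhibit infinitely many poles, which does not rule out a non-linear differential equation.

Dreyfus, Hardouin, Roques and Singer~\cite{DHRS} proved differential transcendence in $x$ and $y$ for positive weights, provided that $t$ is transcendental over the field of the weights and, in our notation, $0<t<1/(2+a+b+c)$. Bonnet~\cite{Bon} treats interacting boundaries, also with transcendental $t$. Dreyfus and Hardouin~\cite{DH} obtained differential transcendence in $t$ when $x$ and $y$ are indeterminates. This gives no information at a prescribed point such as $(1,1)$.

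The closest work is that of Bostan, Di Vizio and Raschel~\cite{BDR}. For the five unweighted models, their main theorem gives differential transcendence in $x$ and $y$ for all $t\in(0,\frac12]$, and its strong form at $t=\frac12$. By rescaling, it covers all positive weights on $\mathcal A$ and $\mathcal D$, but not on the other three models. They point out that their techniques do not decide the nature of $Q(1,1,t)$.

\paragraph*{Our contributions and techniques.}
Both parts of Theorem~\ref{thm:main} come from complete classifications. Put $u=1/t$, and define the Chebyshev polynomials $U_k\in\Z[u]$, $k\in\Z$, by $U_{-1}=0$, $U_0=1$ and $U_{k+1}+U_{k-1}=uU_k$. Call $t\in\C^*$ \emph{admissible} if $U_k\neq0$ for all $k\geq0$. This excludes only countably many real numbers, all with $|t|>\frac12$. For admissible $t$ the series $Q(x,y,t)\in\C[[x,y]]$ is well defined (Section~\ref{sec:orbits}). Set
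\begin{equation}\label{eq:Dk}
D_k=c\,U_{2k}^2+U_{k-1}U_k\,(aU_{k-1}+bU_k)(aU_k+bU_{k-1}).
\end{equation}

\begin{theorem}\label{thm:t}
Let $t$ be admissible.
\begin{enumerate}
\item[(i)] If $t=\pm\frac12$, $a=\mp b$ and $a^2=4c$, then $Q(x,0,t)$, $Q(0,y,t)$ and $Q(x,y,t)$ are D-finite and not algebraic.
\item[(ii)] Otherwise, if $D_k=0$ for some $k\geq1$, these three series are rational.
\item[(iii)] In all remaining cases they are differentially transcendental in each of their spatial variables. They are strongly so if $t=\pm\frac12$. If $|t|<\frac12$ or $t\notin\R$, they converge near the origin, and hence are not strongly so.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:xy}
Let $(x,y)\in\C^2\setminus\{(0,0)\}$. The series $Q(x,y,t)\in\C[[t]]$ is differentially algebraic over $\C(t)$ if and only if $c=0$, $ab\neq0$, and one of the following holds:
\begin{enumerate}
\item[(i)] $(x,y)=(-1/b,-1/a)$;
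\item[(ii)] $a^2=b^2$, and $(x,y)$ is $(-1/b,0)$ or $(0,-1/a)$.
\end{enumerate}
\end{theorem}

If $a,b,c\geq0$, each point listed in Theorem~\ref{thm:xy} has a negative coordinate. If moreover $0<t\leq\frac12$, then $D_k>0$ for all $k\geq1$, and case (i) of Theorem~\ref{thm:t} cannot occur. Thus Theorem~\ref{thm:main} follows.

The proof of Theorem~\ref{thm:t} follows the strategy of~\cite{DHRS,BDR}, which reduces the question to the rational solvability of a difference equation. We decide this solvability for all parameters at once, by means of the two identities of Lemma~\ref{lem:identities}.

Theorem~\ref{thm:xy} needs another method, since fixing $x$ and $y$ destroys the difference equation. We continue $Q$ in $t$ up to the critical point $\frac12$ singled out in~\cite{BDR}. There it has a Stokes phenomenon, whose jump is a power series in an exponentially small quantity. We show that a differential equation forces this jump to be a polynomial (Theorem~\ref{thm:criterion}), and that this happens only at the listed points.

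The principle that Stokes data solve the linearized equation goes back to \'Ecalle's bridge equation~\cite{Ec}. Wang and Zhong~\cite{WZ} recently used it to prove differential transcendence for some permutation classes; one of their cases had been settled by Nistal through estimates at roots of unity, as they report. Their criterion~\cite[Thm.~2]{WZ} requires infinitely many jumps with distinct \emph{leading} rates. In our problem all the exponentials belong to a single jump, so we need a criterion that also controls the subleading ones.

\section{On the orbits of the kernel curve}\label{sec:orbits}

Decomposing a walk according to its last step gives the standard functional equation
\begin{equation}\label{eq:fe}
K(x,y)\,Q(x,y,t)=xy-F_1(x)-F_2(y),
\end{equation}
where $F_1(x)=tx^2Q(x,0,t)$, $F_2(y)=ty^2Q(0,y,t)$ and
\[
K(x,y)=xy-t\,(x^2+y^2+ax^2y+bxy^2+cx^2y^2).
\]
The same decomposition determines the coefficients $[x^iy^j]Q$ with $i+j=k$ from those with $i+j<k$, through a tridiagonal system of determinant $t^{k+1}U_{k+1}$. These coefficients are therefore rational in $t$ and regular at every admissible value. Evaluating them defines a series in $\C[[x,y]]$ that satisfies~\eqref{eq:fe}. For $|t|\leq\frac12$ this amounts to summing over the length, as in~\cite{BDR}.

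We shall use two symmetries:
\begin{equation}\label{eq:sym}
Q_{a,b,c}(x,y,t)=Q_{b,a,c}(y,x,t)=Q_{-a,b,c}(x,-y,-t).
\end{equation}
Both preserve $D_k$ and the statements of Theorems~\ref{thm:t} and~\ref{thm:xy}.

\subsection{Orbits}
In the coordinates $X=1/x$, $Y=1/y$, the curve $K=0$ is the conic
\[
\Gamma(X,Y):=X^2+Y^2-uXY+bX+aY+c=0.
\]
An \emph{orbit} is a sequence $(Z_n)_{n\in\Z}$ such that $\Gamma(Z_0,Z_1)=0$ and
\begin{equation}\label{eq:rec}
Z_{2k+1}+Z_{2k-1}=uZ_{2k}-a,\qquad Z_{2k+2}+Z_{2k}=uZ_{2k+1}-b.
\end{equation}
By Vieta's formulas, all the points $(Z_{2k},Z_{2k\pm1})$ lie on the conic, and
\begin{equation}\label{eq:vieta}
Z_1Z_{-1}=Z_0^2+bZ_0+c.
\end{equation}
The reversed sequence $(Z_{-n})$ is also an orbit. With $V_k=aU_{k-1}+bU_k$, the solution of~\eqref{eq:rec} is
\begin{equation}\label{eq:closed}
\begin{aligned}
Z_{2k}&=U_{2k-1}Z_1-U_{2k-2}Z_0-U_{k-1}V_{k-1},\\
Z_{2k+1}&=U_{2k}Z_1-U_{2k-1}Z_0-U_{k-1}V_k,
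\end{aligned}
\end{equation}
as one checks using $U_k^2-U_{k-1}U_{k+1}=1$.

When $u=2\cosh(h/2)\neq\pm2$, put
\[
\Theta=a^2+b^2+uab+c(u^2-4),\qquad \gamma_0=\frac{2b+ua}{u^2-4},\qquad\gamma_1=\frac{2a+ub}{u^2-4}.
\]
The point $(\gamma_0,\gamma_1)$ is the center of the conic, and $\Gamma(\gamma_0,\gamma_1)=\Theta/(u^2-4)$. Hence the orbits are exactly the sequences
\begin{equation}\label{eq:exp}
Z_n=\gamma_{n\bmod2}+\alpha e^{nh/2}+\beta e^{-nh/2},\qquad \alpha\beta=\frac{\Theta}{(u^2-4)^2}.
\end{equation}

\subsection{Parametrizations}
We define functions $X(w)$ and $Y(w)$ in four cases, with $A=-2\sqrt\Theta/(u^2-4)$:
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|l|l|l}
&\text{hypothesis}&X(w)&Y(w)\\\hline
\mathrm{I}&u\neq\pm2,\ \Theta\neq0&\gamma_0+A\cosh(hw)&\gamma_1+A\cosh(hw)\\
\mathrm{II}&u\neq\pm2,\ \Theta=0&\gamma_0+e^{hw}&\gamma_1+e^{hw}\\
\mathrm{III}&u=2,\ a+b\neq0&\frac{a^2-4c}{4(a+b)}-(a+b)w^2&\frac{b^2-4c}{4(a+b)}-(a+b)w^2\\
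\mathrm{IV}&u=2,\ a+b=0,\ a^2\neq4c&w\sqrt{a^2-4c}&w\sqrt{a^2-4c}-\frac a2
\end{array}
\]
Write $g_\pm(w)=g(w\pm\frac12)$ for any function $g$. Put $\lambda=2\sinh(h/2)/h$ in cases I and II, and $h=0$, $\lambda=1$ in cases III and IV. Direct substitution shows that, for every $w$, the sequence
\[
Z_{2k}=X(w+k),\qquad Z_{2k+1}=Y(w+k+\half)
\]
is an orbit, which we call the orbit of $w$, and that
\begin{equation}\label{eq:der}
Y_+-Y_-=\lambda X',\qquad X_+-X_-=\lambda Y'.
\end{equation}
Both classifications rest on the function
\[
f=\frac1X\left(\frac1{Y_+}-\frac1{Y_-}\right).
\]

\begin{lemma}\label{lem:identities}
We have
\begin{equation}\label{eq:id1}
cf=\lambda\left(\frac{Y_+'}{2Y_+}+\frac{Y_-'}{2Y_-}-\frac{X'}X\right)-\frac b2\left(\frac1{Y_+}-\frac1{Y_-}\right).
\end{equation}
If $c=0$, we also have
\begin{equation}\label{eq:id2}
bf=\lambda\left(\frac1X\right)'-\left(\frac1{Y_+}-\frac1{Y_-}\right).
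\end{equation}
\end{lemma}

\begin{proof}
By~\eqref{eq:vieta}, $c=Y_+Y_--X(X+b)$. Together with~\eqref{eq:der} this gives
\[
cf=-\lambda\frac{X'}X-(X+b)\left(\frac1{Y_+}-\frac1{Y_-}\right).
\]
From~\eqref{eq:rec} and~\eqref{eq:der} we get $2(X+b)=uY_\pm+b\mp\lambda Y_\pm'$, and~\eqref{eq:id1} follows. If $c=0$, then $b/X=Y_+Y_-/X^2-1$. Multiplying by $1/Y_+-1/Y_-$ gives~\eqref{eq:id2}.
\end{proof}

\begin{lemma}\label{lem:zeros}
Let $t$ be admissible, $(b,c)\neq(0,0)$ and $X(\xi)=0$. Then $D_k=0$ for some $k\geq1$ if and only if
\begin{itemize}
\item $Y(\xi+n+\frac12)=0$ for some $n\in\Z$, when $c\neq0$;
\item $X(\xi+n)=0$ for some $n\in\Z\setminus\{0\}$, when $c=0$.
\end{itemize}
\end{lemma}

\begin{proof}
The orbit of $\xi$ has $Z_0=0$, $Z_1+Z_{-1}=-a$ and $Z_1Z_{-1}=c$. Apply~\eqref{eq:closed} to it and to its reversal. Since $U_{2k}=U_k^2-U_{k-1}^2$, we find
\[
Z_{2k+1}Z_{-2k-1}=cU_{2k}^2+U_{k-1}V_k\,(aU_{2k}+U_{k-1}V_k)=D_k\qquad(k\geq0).
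\]
As $D_0=c$, this settles the case $c\neq0$. If $c=0$, we may reverse the orbit so that $Z_1=0$. Then $Z_{2n}=-U_{n-1}V_{n-1}$, which vanishes for some $n\neq0$ if and only if $V_j=0$ for some $j\neq-1$. We conclude because $V_0=b\neq0$ and $D_k=-U_{k-1}U_kV_kV_{-k-1}$.
\end{proof}

\section{On the nature of the series \texorpdfstring{$Q(x,y,t)$ for fixed $t$}{Q(x,y,t) for fixed t}}\label{sec:t}

In this section $t$ is admissible, and we prove Theorem~\ref{thm:t}. By~\eqref{eq:sym} we may assume that $u\neq-2$.

In case (i) of the theorem, $b=-a\neq0$ and $K=-\frac12(y-x-\frac a2xy)^2$. Differentiate~\eqref{eq:fe} in $x$ or in $y$ and restrict to $K=0$. This yields
\[
F_1'(x)=\frac{x}{1-ax/2},\qquad F_2'(y)=\frac y{1+ay/2},
\]
which proves (i).

Otherwise one of the cases I--IV applies. Exchanging $x$ and $y$ if necessary, we may assume that $(b,c)\neq(0,0)$ and that $X$ has a zero. Indeed, $X$ has no zero only in case II with $\gamma_0=0$. Then $(a,b,c)=(-2\gamma_1,u\gamma_1,\gamma_1^2)$, so $\gamma_1\neq0$ and $c\neq0$, and both conditions hold after the exchange.

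\subsection{The difference equation}
Let $s=e^{-hw}$ in cases I and II, and $s=1/w$ in cases III and IV. Then $X,Y,f\in\C(s)$, and $1/X$, $1/Y$ vanish at $s=0$. The translation $w\mapsto w+1$ becomes $s\mapsto qs$ with $q=e^{-h}$, or $s\mapsto s/(1+s)$. Admissibility ensures that $q$ is not a root of unity. In both situations the only invariant elements of $\C((s))$ are the constants.

Put $G=F_2(1/Y)\in\C[[s]]$. Substituting $(1/X,1/Y_\pm)$ in~\eqref{eq:fe} gives
\begin{equation}\label{eq:G}
F_1(1/X)=\frac1{XY_\pm}-G_\pm,\qquad\text{hence}\qquad G_+-G_-=f.
\end{equation}
As in~\cite{BDR}, we rely on the following two results.

\begin{theorem}\label{thm:known}
Let $g\in\C((s))\setminus\C(s)$.
\begin{enumerate}
\item[(a)] {\rm(\cite{Ish}, \cite[Thm.~2]{Oga})} If $g(qs)-g(s)\in\C(s)$, where $q\in\C^*$ is not a root of unity, then $g$ is differentially transcendental over $\C(s)$.
\item[(b)] {\rm(\cite[Thm.~3]{BDRbell})} If $g\bigl(\frac s{1+s}\bigr)-g(s)\in\C(s)$, then $g$ is differentially transcendental over $\C(\{s\})$.
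\end{enumerate}
\end{theorem}

Call an element of $\C(s)$ \emph{summable} if it equals $g_+-g_-$ for some $g\in\C(s)$. By~\eqref{eq:G}, the series $G$ is rational if and only if $f$ is summable.

\begin{proposition}\label{prop:summable}
The function $f$ is summable if and only if $D_k=0$ for some $k\geq1$.
\end{proposition}

\begin{proof}
We count zeros and poles in $W=\C/\frac{2\pi i}h\Z$, or in $W=\C$ if $h=0$. The group $\Z$ acts freely on $W$ by translation. For a summable function, the coefficients of the poles of any given order add up to zero over each class modulo $\Z$. Set
\[
\ell(w)=\ell(w,h)=\frac h{e^{hw}-1},\qquad \ell(w,0)=\frac1w.
\]

Suppose that $c\neq0$. By~\eqref{eq:id1}, $f$ is summable if and only if the function
\[
\frac{Y_+'}{Y_+}-\frac{X'}X=\sum_{Y_+(\zeta)=0}\ell(w-\zeta)-\sum_{X(\zeta)=0}\ell(w-\zeta)
\]
is summable, zeros being counted with multiplicity. This holds exactly when each class contains as many zeros of $Y_+$ as of $X$. Fix a zero $\xi$ of $X$. In cases II and IV each function has at most one zero. In cases I and III the functions $X$ and $Y$ are even and have two zeros each. So in every case the condition says that $Y(\xi+n+\frac12)=0$ for some $n\in\Z$, and Lemma~\ref{lem:zeros} applies.

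Suppose that $c=0$. By~\eqref{eq:id2}, $f$ is summable if and only if $(1/X)'$ is. This requires two distinct zeros of $X$ in the same class. Conversely, if there are two such zeros, they are of the form $\pm\xi$, and $1/X=(\ell(w-\xi)-\ell(w+\xi))/X'(\xi)$ is summable, as is its derivative. Lemma~\ref{lem:zeros} applies again.
\end{proof}

\subsection{End of the proof of Theorem~\ref{thm:t}}
Assume that some $D_k$ with $k\geq1$ vanishes. Then $G$ and $F_1(1/X)$ lie in $\C(s)$. In cases II and IV we have $\C(s)=\C(X)=\C(Y)$, so $F_1$ and $F_2$ are rational. In cases I and III the function $f$ is odd, so $G(-w)$ solves the same difference equation as $G(w)$. Their difference is constant and odd, hence zero. Thus $G$ is even, and so is $F_1(1/X)$ by~\eqref{eq:G}. The even elements of $\C(s)$ form the field $\C(X)=\C(Y)$, so $F_1$ and $F_2$ are again rational. With~\eqref{eq:fe}, this proves (ii).

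Assume now that $D_k\neq0$ for all $k\geq1$. Theorem~\ref{thm:known} applies to $G_-$. By~\eqref{eq:G} and the chain rule, $F_1$ and $F_2$ are differentially transcendental, and strongly so if $u=2$. If $Q$ satisfied an algebraic differential equation in $x$, so would $F_1'(x)=y-\partial_x(KQ)$. Clearing denominators and extracting a suitable power of $y$ would give a non-trivial equation for $F_1$ over $\C(x)$, or over $\C(\{x\})$ in the strong version. This is impossible. The variable $y$ is treated in the same way.

Finally, if $|t|<\frac12$ or $t\notin\R$, then $|q|\neq1$. The relation $(e^{-nh/2}-e^{nh/2})[s^n]G=[s^n]f$ shows that $G$ converges. Since $1/X$ and $1/Y$ are local coordinates at $s=0$, the series $F_1$ and $F_2$ converge. So does $Q$, because a formal power series that is a quotient of convergent ones is convergent. \qed

\begin{corollary}
For the five unweighted models, case (iii) of Theorem~\ref{thm:t} holds for every complex $t$ with $0<|t|\leq\frac12$.
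\end{corollary}

\begin{proof}
None of these models has $a^2=b^2=4c$. If $|u|\geq2$, induction shows that $r=U_k/U_{k-1}$ satisfies $|r|>1$ for all $k\geq1$. For $\mathcal A,\dots,\mathcal E$, the quotient $D_k/U_{k-1}^4$ equals respectively
\[
(r^2-1)^2,\quad r(r+1)^2,\quad(r+1)^2(r^2-r+1),\quad r^2,\quad r^4-r^2+1,
\]
and none of these vanishes for $|r|>1$.
\end{proof}

\begin{remark}
The rational case does occur. For model $\mathcal C$ we have $D_1=0$ at $t=e^{\pm i\pi/3}$. For $c=0$, $0<a<b/2$ and $t=-a/b\in(-\frac12,0)$, one finds $Q=1/(1+ay)$. Thus Theorem~\ref{thm:main}(b) does not extend to negative $t$.
\end{remark}

\section{On the nature of the series \texorpdfstring{$Q(x,y,t)$ for fixed $x$ and $y$}{Q(x,y,t) for fixed x and y}}\label{sec:xy}

We now prove that the conditions in Theorem~\ref{thm:xy} are necessary. Their sufficiency is proved in Section~\ref{sec:explicit}.

\subsection{A criterion for differential transcendence}
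Consider the sectors
\[
S_+=\{-\tfrac\pi4<\arg h<\pi\},\qquad S_-=\{-\pi<\arg h<\tfrac\pi4\}.
\]
A function is \emph{moderate} on $S_\pm$ if it is holomorphic there for small $|h|$ and bounded by a power of $1/|h|$ near $0$ on each closed subsector. By Cauchy's estimates, the moderate functions form a differential ring containing $\mathcal K=\C(\{h\})$. A function is \emph{exponentially small} if it is $O(e^{-\kappa/h})$ for some $\kappa>0$ as $h\to0$ along the positive axis. The next lemma is a classical uniqueness statement of Watson type; we recall its proof in the appendix.

\begin{lemma}\label{lem:watson}
A function that is moderate on $S_+$, or on $S_-$, and exponentially small is zero.
\end{lemma}

\begin{theorem}\label{thm:criterion}
Let $\omega>0$, let $\Psi_\pm$ be moderate on $S_\pm$, and let $R_\pm(h,\eps)$ be convergent power series with $R_\pm(h,0)=0$. Suppose that, for small $h>0$,
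\[
F(h)=\Psi_+(h)+R_+(h,e^{-\omega/h})=\Psi_-(h)+R_-(h,e^{-\omega/h}).
\]
If $F$ is differentially algebraic over $\mathcal K$, then the \emph{jump} $J=R_+-R_-$ is a polynomial in $\eps$.
\end{theorem}

\begin{proof}
For any differential polynomial $P\in\mathcal K[T,T',T'',\dots]$, the functions $P(F)$, $P(\Psi_+)$ and $P(\Psi_-)$ differ by exponentially small terms. By Lemma~\ref{lem:watson},
\[
P(F)=0\ \Longrightarrow\ P(\Psi_+)=0\ \Longrightarrow\ P(\Psi_-)=0.
\]
We can therefore choose a non-zero $P$ with $P(\Psi_+)=0$, of least total degree $d\geq1$.

Extend the derivation to $\mathcal K[[\eps]]$ by $\eps'=\omega h^{-2}\eps$, and expand
\[
P(T+J)=P(T)+\sum_{n\geq1}P_n(T)\,\eps^n .
\]
Each $P_n$ has total degree less than $d$. As a polynomial in $T,T',\dots$, the left-hand side has coefficients in $\C\{h,\eps\}[1/h]$. Suppose that some $P_n$ is non-zero, and take $n$ minimal. Since $\Psi_-=\Psi_++J(h,e^{-\omega/h})$, there is a constant $C$ such that
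\[
0=P(\Psi_-)=P_n(\Psi_+)\,e^{-n\omega/h}+O\bigl(h^{-C}e^{-(n+1)\omega/h}\bigr)\qquad(h\to0^+).
\]
So $P_n(\Psi_+)$ is exponentially small, and it vanishes by Lemma~\ref{lem:watson}. This contradicts the minimality of $d$. Hence $P(T+J)=P(T)$ identically in $T$.

Let $P^{[d]}$ be the homogeneous part of $P$ of degree $d$. Comparing the terms of degree $d-1$ gives
\[
\sum_j\frac{\partial P^{[d]}}{\partial T^{(j)}}\,J^{(j)}=0.
\]
The coefficient of a suitable monomial in $T,T',\dots$ yields a non-zero linear differential operator $L$ over $\mathcal K$ with $LJ=0$. Write $J=\sum J_n(h)\eps^n$. The derivation preserves each $\mathcal K\eps^n$, so $L$ annihilates each function $J_n(h)e^{-n\omega/h}$. The non-zero ones among these are linearly independent over $\C$, so their number is at most the order of $L$.
\end{proof}

We shall apply the criterion to superpositions of the Lambert series
\[
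\Lambda(w,h)=\sum_{n\geq0}\ell(w+n,h)=\sum_{n\geq0}\frac h{e^{h(w+n)}-1}.
\]
Its Stokes phenomenon is known in various forms; see~\cite{DK,GK} for Lambert series and for the quantum dilogarithm. The version we need is proved in the appendix.

\begin{lemma}\label{lem:stokes}
Let $\Pi$ be an open disc whose closure lies in the angle $|\arg(w-\frac12)|<\frac\pi6$. There are functions $\Lambda_\pm(w,h)$, holomorphic for $w\in\Pi$ and small $h\in S_\pm$, and uniformly $O(\log(1/|h|))$, such that for small $h>0$ and all $w\in\Pi$,
\[
\Lambda(w,h)=\Lambda_\pm(w,h)\pm2\pi i\sum_{k,m\geq1}e^{\mp2\pi ikw}\,e^{-4\pi^2km/h}.
\]
\end{lemma}

\subsection{Continuation to the critical point}
From now on, assume that $(x,y)\neq(0,0)$ and that $Q(x,y,t)$ is differentially algebraic over $\C(t)$. By~\eqref{eq:fe}, so is $F_1(x)+F_2(y)$. Using~\eqref{eq:sym}, we may assume that $(b,c)\neq(0,0)$, and that either $a+b\neq0$ or $a=b=0$.

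We start from the iterated kernel expansion of~\cite{MR,MM}. If $x\neq0$, take the orbit with $Z_0=1/x$ and $Z_1\sim1/(tx)$ as $t\to0$. For small $t$ we have $|Z_{n+1}|\geq2|Z_n|$ for all $n\geq0$, and $Q$ converges at all the points $(1/Z_{2k},1/Z_{2k\pm1})$ with non-negative indices. The alternating sum of the corresponding instances of~\eqref{eq:fe} is
\begin{equation}\label{eq:iter}
F_1(x)=\sum_{n\geq0}\frac{(-1)^n}{Z_nZ_{n+1}}.
\end{equation}
If $y\neq0$, the symmetric formula holds for $F_2(y)$.

Put $u=2\cosh(h/2)$, so that $h=0$ corresponds to $t=\frac12$. The function $\Theta$ and the discriminants of $\Gamma(1/x,\cdot)$ and $\Gamma(\cdot,1/y)$ are non-zero polynomials in $u$. Join a large positive $h$ to a small one by a path in $\Re h>0$ that avoids their zeros. Along this path each $Z_n$ with $n\geq0$ continues holomorphically and is not identically zero. Moreover $\alpha\neq0$ in~\eqref{eq:exp}, so the tail of~\eqref{eq:iter} converges locally uniformly. Hence~\eqref{eq:iter} continues $F_1(x)$ meromorphically along the path, and likewise for $F_2(y)$. By the chain rule, the continuation of $F_1(x)+F_2(y)$ is differentially algebraic over $\mathcal K$.

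We next describe the continued orbits near $h=0$.

\smallskip\noindent\emph{The case $a+b\neq0$.} Set $\nu=1$ and use parametrization I, where $\sqrt\Theta$ is the even germ in $h$ with value $a+b$ at $0$. In
\begin{equation}\label{eq:X}
X(w)=\frac{2b+ua-2\sqrt\Theta\cosh(hw)}{u^2-4}
\end{equation}
the numerator is even in $h$ and vanishes at $h=0$. So $X$ is holomorphic in $(w,h)$ near $h=0$, where it becomes a quadratic polynomial. For a constant $\kappa$, the equation $X(w)=\kappa$ reads
\[
\sinh^2(hw/2)=\sinh^2(h/2)\,\frac{X(0)-\kappa}{\sqrt\Theta}.
\]
An even holomorphic germ has a holomorphic square root. The solutions are therefore $\pm w_\kappa+\frac{2\pi i}h\Z$, with $w_\kappa\in\C\{h\}$. The two orbits with $Z_0=\kappa$ are those of $\pm w_\kappa$. The same holds for $Y$. Let $\xi,\eta\in\C\{h\}$ be zeros of $X$ and $Y$ respectively.

\smallskip\noindent\emph{The case $a=b=0$.} Set $\nu=2$ and use the translate of parametrization I given by
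\begin{equation}\label{eq:XA}
X(w)=Y(w)=\sqrt{-c}\;\frac{\sinh(hw)}{\sinh(h/2)}.
\end{equation}
It is again holomorphic at $h=0$, and Lemma~\ref{lem:identities} remains valid. The equation $X(w)=\kappa$ has a solution $w_\kappa\in\C\{h\}$. The two orbits with $Z_0=\kappa$ are those of $\pm w_\kappa$, up to a global sign that does not affect~\eqref{eq:iter}. Put $\xi=\eta=0$.

\smallskip
In both cases we obtain germs $w_0,w_1\in\C\{h\}$ such that
\begin{equation}\label{eq:w}
X(w_0)=\pm1/x,\qquad Y(w_1-\half)=\pm1/y,
\end{equation}
with signs $+$ if $a+b\neq0$, and such that the continuations are
\[
F_1(x)=\frac1{X(w_0)Y(w_0+\frac12)}+\sum_{n\geq1}f(w_0+n),\qquad F_2(y)=-\sum_{n\geq0}f(w_1+n).
\]
Every single term lies in $\mathcal K$. Consequently, for any integer $N\geq1$, the function
\begin{equation}\label{eq:F}
F(h)=\sum_{n\geq N}\bigl(f(w_0+n)-f(w_1+n)\bigr)
\end{equation}
is differentially algebraic over $\mathcal K$. Here and below, the terms in $w_0$ are omitted if $x=0$, and those in $w_1$ if $y=0$.

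\subsection{Computation of the jump}

\begin{proposition}\label{prop:cos}
Identically in $h$, we have $\cos2\pi w_0=\cos2\pi w_1$ if $xy\neq0$, $\cos2\pi w_0=0$ if $y=0$, and $\cos2\pi w_1=0$ if $x=0$.
\end{proposition}

\begin{proof}
For small $h>0$, the function $f(z)$ is odd, has period $2\pi i/(\nu h)$, and decays as $\Re z\to\pm\infty$. Modulo this period, its poles lie among $\pm\xi$ and $\pm\eta\pm\frac12$. Choose $\rho$ so large that these points lie in $|z|<\rho$ for small $h$, and that $f$ is holomorphic in $(z,h)$ near $\{|z|=\rho\}\times\{0\}$. All integrals below are over $|z|=\rho$.

If $\Re w>\rho$, the residues of $z\mapsto f(z)\ell(w-z,\nu h)$ in a period strip add up to zero, so
\[
f(w)=\frac1{2\pi i}\oint f(z)\,\ell(w-z,\nu h)\,dz.
\]
Take $N$ large enough for the points $w_j+N-z$ to stay in a disc $\Pi$ as in Lemma~\ref{lem:stokes}. Then
\[
F(h)=\frac1{2\pi i}\oint f(z)\bigl(\Lambda(w_0+N-z,\nu h)-\Lambda(w_1+N-z,\nu h)\bigr)\,dz.
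\]
By that lemma, $F$ satisfies the hypotheses of Theorem~\ref{thm:criterion} with $\omega=4\pi^2/\nu$. Its jump is
\[
J=4\pi i\sum_{n\geq1}\Bigl(\sum_{k\mid n}e_k\Bigr)\eps^n,\qquad
e_k=\frac1{2\pi i}\oint f(z)\bigl(\cos2\pi k(w_0-z)-\cos2\pi k(w_1-z)\bigr)\,dz.
\]
The theorem gives $n_0$ such that $\sum_{k\mid n}e_k=0$ for all $n>n_0$. By M\"obius inversion, $e_k=0$ whenever $k$ is divisible by the square of a prime $p>n_0$.

Fix a small $h>0$. The residue theorem gives $e_k=\sum_j\pi_j(k)\beta_j^k$, a finite sum with polynomials $\pi_j$ and distinct $\beta_j\in\C^*$. For a large prime $p$ the numbers $\beta_j^{p^2}$ are still distinct. The vanishing of $e_{p^2m}$ for all $m\geq1$ then forces every $\pi_j$ to be zero. In particular $e_1=0$. Since $f(z)\sin2\pi z$ is even, its integral vanishes, and we get
\[
0=e_1=I(h)\,(\cos2\pi w_0-\cos2\pi w_1),\qquad I(h)=\frac1{2\pi i}\oint f(z)\cos2\pi z\,dz.
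\]

It remains to see that the germ $I$ is not zero. Each $D_k$ with $k\geq1$ is a non-zero polynomial in $u$: its leading term is $cu^{4k}$ if $c\neq0$, and otherwise it is a product of non-zero factors. So we may fix a small $h>0$ at which no such $D_k$ vanishes. We compute $I(h)$ from Lemma~\ref{lem:identities}. The term $1/Y_+-1/Y_-$ contributes nothing, because $\cos2\pi z$ has period $1$.
\begin{itemize}
\item If $a=b=0$, then $cI=-2\lambda\neq0$.
\item If $a+b\neq0$ and $c\neq0$, then $cI=-2\lambda(\cos2\pi\xi+\cos2\pi\eta)$. This vanishes only if $\eta$ or $-\eta$ lies in $\xi+\frac12+\Z$, which Lemma~\ref{lem:zeros} excludes.
\item If $c=0$, an integration by parts gives $bI=8\pi^2\lambda/X''(0)\neq0$ when $\xi=0$, and $bI=4\pi\lambda\sin(2\pi\xi)/X'(\xi)$ when $\xi\neq0$. The latter vanishes only if the zeros $\pm\xi$ differ by a non-zero integer, which Lemma~\ref{lem:zeros} also excludes.\qedhere
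\end{itemize}
\end{proof}

\subsection{Determination of the exceptional points}

\noindent\emph{The case $xy\neq0$.} By Proposition~\ref{prop:cos}, $w_1\in\pm w_0+\Z$. In view of~\eqref{eq:w}, the orbit of $w_0$, reversed if necessary, has two terms
\[
Z_0=\pm1/x,\qquad Z_{2k+1}=\pm1/y\quad(k\geq0)
\]
that are non-zero and independent of $u$. By~\eqref{eq:closed}, $Z_1\in\C(u)$. Being a root of the monic polynomial $\Gamma(Z_0,\cdot)$, it lies in $\C[u]$, and so do all the $Z_n$. The product $Z_1Z_{-1}$ is constant, while the sum $Z_1+Z_{-1}=uZ_0-a$ is not. Hence
\[
Z_0^2+bZ_0+c=0\qquad\text{and}\qquad Z_1\in\{0,\ uZ_0-a\}.
\]

By~\eqref{eq:rec}, if $Z_n\neq0$ and $\deg Z_{n-1}\leq\deg Z_n$, then the degrees increase strictly from $Z_n$ on, so no later term is constant. This excludes $Z_1=uZ_0-a$. Thus $Z_1=0$ and $k\geq1$. For the same reason $Z_2=-b-Z_0$ vanishes. It follows that $Z_0=-b\neq0$, $c=0$ and $Z_3=-a$. If $a=0$, then $Z_4=-b\neq0$, and no term of positive odd index is a non-zero constant. So $a\neq0$, and then $k=1$. Since $c=0$, we are in the case $a+b\neq0$ and both signs are $+$. Therefore $(x,y)=(-1/b,-1/a)$.

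\medskip\noindent\emph{The case $y=0$.} Now $w_0=\pm(2j+1)/4$ for some integer $j\geq0$, and
\[
4\cosh^2(hw_0)=(u+2)(U_j-U_{j-1})^2,\qquad4\sinh^2(hw_0)=(u-2)(U_j+U_{j-1})^2.
\]
If $a=b=0$, then~\eqref{eq:XA} and~\eqref{eq:w} give $u+2=-cx^2(U_j+U_{j-1})^2$, which is impossible by parity of the degree. If $a+b\neq0$, then~\eqref{eq:X} gives
\[
\bigl(2b+ua-(u^2-4)/x\bigr)^2=(u+2)\,\Theta\,(U_j-U_{j-1})^2 .
\]
So $(u+2)\Theta$ is a square in $\C[u]$. As $\deg\Theta\leq2$, the polynomial $\Theta$ is a constant multiple of $u+2$, which means that $c=0$ and $a=b$. Comparing degrees gives $j=1$. Then $a-(u-2)/x=\pm a(u-1)$, whence $x=-1/a$.

\medskip\noindent\emph{The case $x=0$.} The same argument, applied to $Y$ and $w_1-\frac12$, gives $c=0$, $a=b$ and $y=-1/a$. This completes the proof of necessity in Theorem~\ref{thm:xy}. \qed

\begin{remark}
We only used differential algebraicity over $\mathcal K$. So in the situation of Theorem~\ref{thm:main}(a), the continuations of $Q(x,y,t)$ considered above do not even satisfy an algebraic differential equation with coefficients meromorphic at $t=\frac12$.
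\end{remark}

\section{Explicit expressions, elliptic functions and Bernoulli polynomials}\label{sec:explicit}

\subsection{The exceptional points}
Let $v=t+t^3+\cdots$ be the series defined by $t=v/(1+v^2)$, and put
\[
\mathcal P(s,q)=\sum_{k\in\Z}\frac{sq^k}{(1-sq^k)^2}-2\sum_{k\geq1}\frac{q^k}{(1-q^k)^2}.
\]
For $s=e^{2\pi iz}$ and $q=e^{2\pi i\tau}$, the Weierstrass function of the lattice $\Z+\tau\Z$ is $\wp(z)=(2\pi i)^2(\mathcal P+\frac1{12})$.

\begin{proposition}\label{prop:elliptic}
If $c=0$ and $ab\neq0$, then
\[
ab\bigl(F_1(-1/b)+F_2(-1/a)\bigr)=2-\frac\Theta{a^2}-\frac\Theta{b^2}+(u^2-4)\,\mathcal P\Bigl(\frac{v(a+bv)}{b+av},v^2\Bigr),
\]
and this series is differentially algebraic over $\C(t)$.
\end{proposition}

\begin{proof}
The orbit with $Z_0=Z_1=0$ has $Z_2=-b$ and $Z_3=-bu-a$. Its shift by two is thus the orbit in~\eqref{eq:iter} for $x=-1/b$. By~\eqref{eq:closed},
\[
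F_1(-1/b)=\sum_{k\geq1}\left(\frac1{U_{k-1}^2V_{k-1}V_k}-\frac1{U_{k-1}U_kV_k^2}\right).
\]
We have the identities
\[
ab=U_{k-1}(bV_k+aV_{k-1})-V_{k-1}V_k=V_k(aU_k+bU_{k-1})-\Theta U_{k-1}U_k .
\]
Multiplying the first fraction by the first expression and the second by the second, we obtain
\[
abF_1(-1/b)=\sum_{k\geq1}\left(\frac\Theta{V_k^2}-\frac1{U_{k-1}^2}+\frac b{U_{k-1}V_{k-1}}-\frac b{U_kV_k}\right)=1+\sum_{k\geq1}\left(\frac\Theta{V_k^2}-\frac1{U_{k-1}^2}\right).
\]
Exchanging $a$ and $b$ turns $V_k$ into $-V_{-k-1}$ and gives $abF_2(-1/a)$. With $q=v^2$ and $s=v(a+bv)/(b+av)$, we have
\[
\frac\Theta{V_k^2}=(u^2-4)\frac{sq^k}{(1-sq^k)^2},\qquad\frac1{U_{k-1}^2}=(u^2-4)\frac{q^k}{(1-q^k)^2}.
\]
The formula follows, the two missing indices corresponding to $V_0=b$ and $V_{-1}=-a$.

The last assertion is classical. Let $\delta=s\partial_s$, let $\theta=\sum_{n\in\Z}(-1)^nq^{(n+1/2)^2/2}s^{n+1/2}$, and put $M=\delta\theta/\theta$. Then $\mathcal P=-\delta M+(E_2-1)/12$, where $E_2,E_4,E_6$ denote the Eisenstein series. The heat equation gives $2q\partial_qM=\delta(\delta M+M^2)$. Together with $\wp'''=12\wp\wp'$ and Ramanujan's differential system, it shows that the ring
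\[
\C[M,\delta M,\delta^2M,\delta^3M,E_2,E_4,E_6]
\]
is stable under $\delta$ and $q\partial_q$. We may substitute the above values of $s$ and $q$, since $s\notin q^\Z$. The seven generators then generate over $\C(v)$ a differential field of finite transcendence degree.
\end{proof}

By~\eqref{eq:fe}, the proposition proves sufficiency in case (i) of Theorem~\ref{thm:xy}. If $a=b$, then $F_1(-1/a)=F_2(-1/a)$, so each of these is differentially algebraic. The case $a=-b$ follows from~\eqref{eq:sym}. The proof of Theorem~\ref{thm:xy} is complete. For example,
\[
Q_{\mathcal B}(-1,0,t)=-\frac{1+t}{t^2}+\frac{1-4t^2}{t^3}\sum_{n\geq1}\frac{(-1)^{n-1}v^n}{(1-v^n)^2}=1-t+t^3+\cdots .
\]

\subsection{The critical value}
It is asked in~\cite{BDR} whether Bernoulli numbers also describe the models $\mathcal C$ and $\mathcal E$ at $t=\frac12$. Identity~\eqref{eq:id1} gives an answer in terms of the Bernoulli polynomials $B_n(z)$. We state it for $Q(0,y,\frac12)$; the other section follows from~\eqref{eq:sym}.

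\begin{proposition}
Let $c(a+b)\neq0$, $\xi^2=\frac{a^2-4c}{4(a+b)^2}$, $\eta^2=\frac{b^2-4c}{4(a+b)^2}$ and $y=\frac1{(a+b)(\eta^2-w^2)}$. Then, in $\C[[1/w]]$,
\[
cy^2Q(0,y,\half)=-by+\sum_{n\geq1}\frac{2B_{2n}(\frac12+\xi)-B_{2n}(\eta)-B_{2n}(-\eta)}{n\,w^{2n}}.
\]
\end{proposition}

\begin{proof}
The formal digamma expansion $\psi(w+z)=\log w-\sum_{n\geq1}(-1)^nB_n(z)/(nw^n)$ satisfies $\psi(w+1)-\psi(w)=1/w$. By~\eqref{eq:id1} and~\eqref{eq:G} in case III, the series $cG+b/(2Y)$ and
\[
\sum_\pm\Bigl(\half\psi(w+1\pm\eta)+\half\psi(w\pm\eta)-\psi(w+\half\pm\xi)\Bigr)
\]
satisfy the same difference equation. Both lie in $w^{-1}\C[[1/w]]$, so they are equal. The formula follows from $B_n(1-z)=(-1)^nB_n(z)$.
\end{proof}

\section{Conclusion and open questions}

Theorems~\ref{thm:t} and~\ref{thm:xy} decide differential algebraicity for every weighted singular model with small steps, whether one fixes the length variable or the spatial variables. One point remains undecided. For real admissible $t$ with $|t|>\frac12$ we have $|q|=1$, and we do not determine when the transcendence in Theorem~\ref{thm:t}(iii) is strong. There, already the convergence of $Q$ is a problem of small divisors.

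It would be natural to apply Theorem~\ref{thm:criterion} to singular walks with large steps, and to the interacting models of~\cite{Bon}. For the non-singular models the kernel curve has genus one, and our method does not directly say anything about $Q(1,1,t)$.

\appendix
\section{Proof of Lemmas~\ref{lem:watson} and~\ref{lem:stokes}}

\begin{proof}[Proof of Lemma~\ref{lem:watson}]
Let $g$ be the function. Multiply it by a power of $h$ and take $r>0$ large. Then $\zeta\mapsto g(1/(r+\zeta))$ is holomorphic and bounded on a sector $\alpha\leq\arg\zeta\leq\beta$, where $-\pi<\alpha<0<\beta<\pi$ and $\beta-\alpha>\pi$. In the variable $z=(e^{-i\alpha}\zeta)^{\pi/(\beta-\alpha)}$ it becomes a bounded holomorphic function $H$ on the upper half-plane, continuous up to the real axis. Along an interior ray, $H=O(\exp(-\kappa|z|^{(\beta-\alpha)/\pi}))$.

For every $m>0$, the function $e^{-imz}H(z)$ is therefore bounded on this ray and on the real axis. It has exponential type, so the Phragm\'en--Lindel\"of principle bounds it in the two angles, both smaller than $\pi$, into which the ray divides the half-plane. Being bounded, it is at most its supremum on the real axis. Thus $|H(z)|\leq e^{-m\operatorname{Im}z}\sup|H|$ for all $m$, and $H=0$.
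\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stokes}]
Put $p=w-\frac12$, and for $|\phi|\leq\frac\pi3$ consider
\[
L_\phi=-\log(1-e^{-hp})-i\int_0^{e^{i\phi}\infty}\frac{\ell(p+iz,h)-\ell(p-iz,h)}{e^{2\pi z}+1}\,dz .
\]
For $h>0$, the function $g(z)=\ell(p+z,h)$ is holomorphic and $O(e^{-h\Re z})$ on $\Re z\geq0$. The Abel--Plana formula
\[
\sum_{n\geq0}g(n+\half)=\int_0^\infty g(z)\,dz-i\int_0^\infty\frac{g(iz)-g(-iz)}{e^{2\pi z}+1}\,dz
\]
then gives $\Lambda=L_0$.

For small $h\in S_\pm$, define $\Lambda_\pm=L_\phi$, where $\phi$ satisfies
\[
|\phi|\leq\tfrac\pi3,\qquad\tfrac\pi{12}\leq\pm(\phi+\arg h)\leq\tfrac{11\pi}{12}.
\]
These $\phi$ form an interval with non-empty interior. On the corresponding rays, $|p+iz|$ and $|p-iz|$ are bounded below, by the hypothesis on $\Pi$. Moreover the line through $ihz$ makes an angle at least $\pi/12$ with the imaginary axis, and $hp$ is small. So $h(p+iz)$ and $h(p-iz)$ stay at a fixed distance from $2\pi i\Z\setminus\{0\}$. Since
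\[
|e^\zeta-1|^{-1}=O\bigl(1+\operatorname{dist}(\zeta,2\pi i\Z)^{-1}\bigr),
\]
the numerator of the integrand is uniformly bounded. The integral is therefore bounded, independent of $\phi$ by Cauchy's theorem, and holomorphic in $(w,h)$. The first term of $L_\phi$ is $-\log h$ plus a function holomorphic at $h=0$. This proves the stated properties of $\Lambda_\pm$.

For small $h>0$ we may take $\phi=\pm\frac\pi3$. The poles between this ray and the positive axis are the points $z_m=\pm ip+2\pi m/h$ with $m\geq1$. The numerator has residue $1/i$ at each of them, and $e^{2\pi z_m}=-e^{\pm2\pi iw}e^{4\pi^2m/h}$. Close the contour along $\Re z=(2n+1)\pi/h$ and let $n\to\infty$. We obtain
\[
\Lambda-\Lambda_\pm=\pm2\pi i\sum_{m\geq1}\frac1{e^{\pm2\pi iw}e^{4\pi^2m/h}-1},
\]
and it remains to expand each term as a geometric series.
\end{proof}

\end{document}
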